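# On isotopy invariants of finite degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that isotopy invariants of finite degree distinguish smooth embeddings of a compact manifold in a simply connected manifold with finitely generated homology, if the codimension is at least three. In codimensions one and two this fails in $\mathbb R^n$ for every $n\ge4$.

## § 1. Introduction

Manifolds and embeddings are smooth. Throughout, $M$ is a compact $m$-manifold, possibly with boundary, $N$ is an $n$-manifold without boundary, and $E=\operatorname{Emb}(M,N)$ has the $C^\infty$ topology. A singular simplex $a$ gives the basic chain $\lfloor a\rfloor$.

***Invariants of finite degree.*** We transfer Podkorytov's definition [P1] from maps to embeddings. Let $L$ be an abelian group. An isotopy invariant $f\colon\pi_0E\to L$ has *degree at most $r$* if
$$f([a])=l(C_0(a^r)),\qquad a\in E,$$
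for some homomorphism $l\colon\operatorname{Hom}(C_0(M^r),C_0(N^r))\to L$. Here $a^r$ is the Cartesian power and $C_0$ denotes integral 0-chains.

A $q$-chain $\sum c_i\lfloor a_i\rfloor$ of $E$, over any ring, is *$r$-null* if
$$\sum_i c_i\lfloor a_i(t)^r(x)\rfloor=0\quad\text{in }C_0(N^r)$$
for all $t\in\Delta^q$ and $x\in M^r$. A class in $H^q(E;\mathbb Z/d)$ has *degree at most $r$* if it vanishes on all $r$-null cycles modulo $d$. For $q=0$ and $d$ prime, such a class is an invariant of degree at most $r$, by linear algebra.

The basic example of an $r$-null chain comes from an *$(r+1)$-cube*. This is a family $a_e\in E$, $e\in\{0,1\}^{r+1}$, for which there are disjoint sets $K_0,\dots,K_r\subseteq M$ such that switching $e_i$ changes $a_e$ only on $K_i$. Any $r$ points miss some $K_i$, so the alternating sum of the $\lfloor a_e\rfloor$ is $r$-null.

Crossing changes give cubes, so a finite-degree invariant of classical knots is a Vassiliev invariant. Goussarov [Go] characterized Vassiliev invariants by their vanishing on cubes of modifications of arcs. Two questions go back to Vassiliev [Va]. Do such invariants distinguish knots? Do the analogous classes exhaust the cohomology of the space of knots?

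***Main results.*** Consider the following condition.

(∗) *$N$ is simply connected and has finitely generated homology groups, and $M$ is built of handles of index at most $n-3$.*

The requirement on $M$ is automatic if $m\le n-3$.

**1.1. Theorem.** *Assume* (∗). *For any two non-isotopic embeddings $a,b\colon M\to N$, there are a prime $p$ and an invariant $f\colon\pi_0E\to\mathbb Z/p$ of finite degree such that $f([a])\ne f([b])$.*

**1.2. Theorem.** *Assume* (∗). *Let $E_0$ be a component of $E$ and $p^j$ be a prime power. Then every class in $H^q(E_0;\mathbb Z/p^j)$ is the restriction of a finite-degree class on $E$. A non-zero class in $H_q(E_0;\mathbb Z)$ contains no $r$-null cycle once $r$ is large enough.*

Following [P2], call $b\in E$ *$r$-similar* to $a\in E$ if there is an $r$-null chain $\lfloor b\rfloor-\sum c_i\lfloor a_i\rfloor$ with $c_i\in\mathbb Z$ and all $a_i$ isotopic to $a$. For this relation there is a bound that depends on the dimension alone.

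**1.3. Theorem.** *For each $n$ there is an $r$ with the following property. If $N$ is simply connected and $m\le n-3$, then $r$-similar embeddings $M\to N$ are isotopic. In particular, if all vertices of an $(r+1)$-cube but one lie in one isotopy class, then so does the last.*

Theorem 1.1 also applies to diffeomorphisms.

**1.4. Corollary.** *Let $N$ be closed and 2-connected, $n\ge6$. Two diffeomorphisms of $N$ with the same finite-degree invariants differ, up to isotopy, by a diffeomorphism supported in a ball.*

*Proof.* Let $M$ be $N$ with an open ball removed. By Smale's theorem on minimal handle decompositions, (∗) holds. A finite-degree invariant of the restriction to $M$ is a finite-degree invariant of the diffeomorphism. Apply Theorem 1.1 and isotopy extension. ∎

The counterpart of Theorem 1.1 for homotopy classes of maps is the main result of [P1]. Finite type invariants of classical knots were related to the Goodwillie–Weiss tower in [Vo, BCKS]. Weiss [W2] proved convergence of the homological version of that tower for $N=\mathbb R^n$, $n>2m+1$, where $E$ is connected. Theorem 1.2 needs only codimension three.

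All three theorems rest on the convergence theorem of Goodwillie, Klein and Weiss. For 1.1 and 1.2 we pass to $p$-finite targets, as [P1] does. Completions of the embedding tower were used earlier in [BH] and, to prove residual finiteness, in [Me]; § 4 is close to the latter. To bound the degree we use the Eilenberg–Moore theorem, in the way it is used for mapping spaces in [AF, § 5]. Theorem 1.3 has a separate proof, through a unipotent group action (§§ 7, 8).

***Examples in small codimension.*** The restriction on the codimension is sharp.

**1.5.** *Let $n\ge4$. There is a knotted embedding $S^{n-2}\to\mathbb R^n$ that no finite-degree invariant distinguishes from the standard one. There are also two non-isotopic embeddings $S^{n-2}\times S^1\to\mathbb R^n$ that no finite-degree invariant distinguishes.*

This is to be expected from the theorem of Habiro and Shima [HS] that finite type invariants of ribbon 2-knots come from the Alexander polynomial. We give a direct proof in § 9.

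Thus, for $n\ge4$ and $m<n$, finite-degree invariants distinguish the embeddings of all closed $m$-manifolds in $\mathbb R^n$ exactly when $m\le n-3$. Our results do not decide the classical case of curves in $\mathbb R^3$.

***A nilpotent example.*** For maps, a nilpotent target suffices [P1]. For embeddings it does not.

**1.6.** *Let $M=(S^2\times D^1)\sqcup S^3$ and $N=L(6,1)\times\mathbb R^3$. There are two non-isotopic embeddings $M\to N$ that no finite-degree invariant distinguishes.*

The proofs of 1.5 and 1.6 use only cubes. So Theorem 1.1 and both examples remain true if finite degree is defined by vanishing on cubes.

## § 2. Preliminaries

Limits and colimits of spaces, chain complexes and $E_\infty$-algebras are homotopy ones. Let $V$ be the interior of $M$. The restriction $E\to\operatorname{Emb}(V,N)$ is a weak equivalence.

***Presheaves on discs.*** Let $\mathcal D$ be the $\infty$-category of finite disjoint unions of copies of $\mathbb R^m$ and their embeddings. For $k\ge1$, let $\mathcal D_k$ be the full subcategory of unions of at most $k$ copies. On $\mathcal D_k$ we have the presheaves of spaces
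$$F^k=\operatorname{Emb}(-,N),\qquad h^k_W=\operatorname{Emb}(-,W),$$
where $W$ is any $m$-manifold without boundary. For a presheaf $G$ on $\mathcal D_k$, put
$$G\langle W\rangle=\operatorname{Map}(h_W^k,G).$$
There is a map $\operatorname{Emb}(W,N)\to F^k\langle W\rangle$, natural in $W$.

Let $\mathcal O_k$ be the poset of open subsets of $V$ diffeomorphic to objects of $\mathcal D_k$. By [BW], $F^k\langle V\rangle$ is equivalent, under $E$, to $\operatorname{holim}_{U\in\mathcal O_k}\operatorname{Emb}(U,N)$.

**2.1. Theorem** [GW, GK]**.** *If $M$ is built of handles of index at most $n-3$, then the map $E\to F^k\langle V\rangle$ is $(k-n)$-connected.* ∎

**2.2. Lemma** [L1, § 5.5.2], [AFT, § 2]**.** *The $\infty$-category $\mathcal D_{/V}$ of objects of $\mathcal D$ embedded in $V$ is sifted.* ∎

A *$k$-cover* of $W$ is a finite family of open sets $W_\alpha$ such that any $k$ points of $W$ lie in one of them. For a non-empty set $S$ of indices, put $W_S=\bigcap_{\alpha\in S}W_\alpha$.

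**2.3. Lemma** [BW]**.** *For a $k$-cover, $\operatorname{colim}_S h^k_{W_S}\simeq h^k_W$.*

*Proof.* The value of $h_W^k$ on $j\le k$ discs is naturally equivalent to the space of framed $j$-point configurations in $W$. The corresponding spaces for the $W_\alpha$ form an open cover of it. ∎

Call a presheaf *compact* if it lies in the least class that contains the empty and the representable presheaves and is closed under pushouts and retracts.

**2.4. Lemma.** *The presheaves $h_U^k$, $U\in\mathcal D$, and $h_V^k$ are compact.*

*Proof.* For $U$, apply Lemma 2.3 to the unions of at most $k$ components.

Remove a collar from $V$ to get a relatively compact open set $V'$ whose inclusion is an isotopy equivalence. By compactness, there are finitely many sets $U_\alpha\subseteq V$, each a finite disjoint union of geodesically convex balls, such that any $k$ points of $V'$ lie in one of them. Each $U_S$ is an object of $\mathcal D$. The composition
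$$h^k_{V'}\simeq\operatorname*{colim}_S h^k_{U_S\cap V'}\to\operatorname*{colim}_S h^k_{U_S}\to h^k_V$$
is an equivalence. So $h_V^k$ is a retract of a compact presheaf. ∎

**2.5. Lemma.** *Let $U\in\mathcal D$. Under* (∗), *the space $\operatorname{Emb}(U,N)$ has finitely many components, each nilpotent with finitely generated homotopy groups. For any simply connected $N$ and $m\le n-3$, it is simply connected.*

*Proof.* Since $n\ge3$, removing finitely many points from $N$ preserves simple connectivity. It also preserves finite generation of homology. By the Fadell–Neuwirth fibrations, the ordered configuration spaces of $N$ inherit each of these properties.

If $U$ has $j$ components, $\operatorname{Emb}(U,N)$ is equivalent to a bundle over the $j$-point configuration space with fibre $(O(n)/O(n-m))^j$. For $m\le n-2$ the fibre is simply connected. For $m\ge n-1$ each component is a principal $SO(n)^j$-bundle. It is thus the homotopy fibre of a map of simply connected spaces, and so is nilpotent. ∎

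***$p$-finite spaces.*** Call a space *$p$-finite* if it has finitely many components and all its homotopy groups are finite $p$-groups. This class is closed under pullbacks and retracts. The groups $H^q(-;\mathbb Z/p)$ of such a space are finite, and any action of a finite $p$-group on them is nilpotent. Hence the Eilenberg–Moore theorem, in Dwyer's form, gives the following.

**2.6. Theorem** [D], [L2, § 1.1]**.** *The functor $C^*(-;\mathbb Z/p)$ takes pullback squares of $p$-finite spaces to pushout squares of $E_\infty$-algebras over $\mathbb Z/p$.* ∎

Let $Y\to\{Y_{p,s}\}_s$ be the Bousfield–Kan $\mathbb Z/p$-tower, applied to each component of $Y$ separately. It is functorial and preserves weak equivalences, so it can be applied to presheaves.

**2.7. Theorem** [BK, Chs. I, III, VI]**.**

(a) *For connected $Y$, $\operatorname{colim}_sH^*(Y_{p,s};\mathbb Z/p^j)\cong H^*(Y;\mathbb Z/p^j)$.*

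(b) *If $Y$ is also nilpotent with finitely generated homotopy groups, then the $Y_{p,s}$ are connected and $p$-finite, and $\lim_s\pi_iY_{p,s}$ is the pro-$p$ completion of $\pi_iY$.*

(c) *A map of towers of pointed connected spaces that is a pro-isomorphism on each homotopy group induces an isomorphism on the colimits of cohomology.* ∎

## § 3. From points to open sets

We show that cancellation at points can be deformed to cancellation on open sets. For maps, see [P1, § 8] and [P2, § 6]. For embeddings the deformation has to be $C^1$-small. Let $r\ge1$.

**3.1. Lemma.** *Let $\sum c_i\lfloor a_i\rfloor$ be an $r$-null 0-chain, and let $x_1,\dots,x_r\in M$. Call $i$ and $j$ equivalent if $a_i$ and $a_j$ have the same 1-jet at each of these points. Then the sum of the $c_i$ over each class is zero.*

*Proof.* Remove from $M$ the frontiers of the closed sets $\{a_i=a_j\}$. A dense set $\Omega$ remains, on which equal values imply equal jets. So the assertion holds if all the points lie in $\Omega$.

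In general, move the points slightly into $\Omega$. Distinct jets stay distinct, so each old class is a union of new classes. ∎

For a chain $B$ of $E$ and an open set $W\subseteq M$, let $B|_W$ be its image in the chains of $\operatorname{Emb}(W,N)$.

**3.2. Lemma.** *Let $A$ be an $r$-null $q$-cycle. There are a cycle $B$ homologous to $A$ and a finite open cover $\mathcal U$ of $M$ such that $B|_W=0$ whenever $W$ is a union of at most $r$ members of $\mathcal U$. If $q=0$, then $B$ is obtained by replacing each embedding in $A$ by an isotopic one.*

*Proof.* Write $A=\sum c_i\lfloor a_i\rfloor$. The simplices $a_i$ and their iterated faces form a finite $\Delta$-complex $P$, with $l$ cells, say. We have a map $a\colon P\to E$ and characteristic maps $\chi_i\colon\Delta^q\to P$ with $a\chi_i=a_i$. The chain $\sum c_i\lfloor\chi_i\rfloor$ is a cycle.

Call two points of $P$ *parallel* if they have the same barycentric coordinates in their open cells. A parallelism class has at most $l$ points. For $t\in\Delta^q$, all the points $\chi_i(t)$ are parallel.

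Embed $N$ in some $\mathbb R^D$, and let $\rho$ be the retraction of a tubular neighbourhood onto $N$. Fix a metric on $M$ and take a small $\varepsilon>0$. The constants below do not depend on $\varepsilon$. Choose a finite partition of unity $(\phi_\alpha)$ on $M$ whose supports $K_\alpha$ have diameter at most $\varepsilon$, with $\sum|d\phi_\alpha|=O(1/\varepsilon)$. For $g\colon M\to\mathbb R^D$, put
$$\|g\|_\alpha=\sup_{K_\alpha}\,\bigl(|g|/\varepsilon+|dg|\bigr).$$

The family $a$ is $C^2$-bounded. By Taylor's formula there is a constant $C$ such that $\|a(y)-a(y')\|_\alpha\le C\varepsilon$ whenever $a(y)$ and $a(y')$ have the same 1-jet at some point of $K_\alpha$. Subdivide $P$ barycentrically until $\|a(y)-a(y')\|_\alpha\le\varepsilon$ for all $\alpha$ and all $y,y'$ in a common small simplex.

For each $\alpha$, consider the equivalence on the vertices of the subdivision generated by the parallel pairs $v,v'$ with
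$$\|a(v)-a(v')\|_\alpha\le(C+2)\varepsilon.$$
Choose a representative in each class, and let $v_\alpha$ be the representative of $v$. Then $\|a(v_\alpha)-a(v)\|_\alpha\le l(C+2)\varepsilon$. Put
$$b(v)=\sum_\alpha\phi_\alpha\,a(v_\alpha)\colon M\to\mathbb R^D,$$
and extend $b$ affinely over the small simplices.

The $C^1$-norm of $b(v)-a(v)=\sum\phi_\alpha(a(v_\alpha)-a(v))$ is $O(\varepsilon)$. Hence so is that of $b(y)-a(y)$, uniformly in $y\in P$. Embeddings form a $C^1$-open set. So for small $\varepsilon$ the linear homotopy from $a$ to $b$, followed by $\rho$, is a homotopy in $E$. Thus $A$ is homologous to
$$B=\sum_\delta\pm\sum_ic_i\lfloor\rho\, b\,\chi_i\,\delta\rfloor,$$
where $\sum\pm\lfloor\delta\rfloor$ is the subdivided simplex $\Delta^q$.

For $x\in M$, let $W_x$ be the complement of the union of those $K_\alpha$ that miss $x$. The sets $W_x$ form a finite open cover $\mathcal U$. Take $x_1,\dots,x_r\in M$, a small simplex $\delta$, and a point $t$ in it.

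Suppose that $a_i(t)$ and $a_j(t)$ have the same 1-jets at $x_1,\dots,x_r$. Let $u$ be a vertex of $\delta$, and let $K_\alpha$ contain one of these points. By the triangle inequality, $\chi_i(u)_\alpha=\chi_j(u)_\alpha$. Hence $b\chi_i\delta$ and $b\chi_j\delta$ agree on $W=W_{x_1}\cup\dots\cup W_{x_r}$. By Lemma 3.1, the inner sum in $B$ vanishes on $W$. ∎

## § 4. Faithful towers

A hat over a group denotes its profinite completion. On finitely generated nilpotent groups this functor is exact, and every subgroup is closed in the profinite topology.

**4.1. Lemma.** *Let $\alpha,\beta\colon H\to G$ be homomorphisms of finitely generated nilpotent groups. Let $H$ act on $G$ by $h\cdot g=\alpha(h)g\beta(h)^{-1}$. Then:*

(a) *elements of $G$ lying in one $\hat H$-orbit lie in one $H$-orbit;*

(b) *the stabilizer of $g\in G$ in $\hat H$ is the completion of its stabilizer in $H$.*

*Proof.* We use induction on the class of $G$. Let $C$ be the centre of $G$. By (a) for $G/C$, it suffices to consider elements of one coset $gC$. By (b) for $G/C$, we may replace $H$ by the stabilizer of this coset.

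Then $h\cdot g=g\,\delta(h)$ for a homomorphism $\delta\colon H\to C$. The assertions become $C\cap\operatorname{im}\hat\delta=\operatorname{im}\delta$ and $\ker\hat\delta=(\ker\delta)^{\wedge}$, which hold by the properties above. ∎

Let $\{Z_s\}$ be a tower under a space $Z$, in which each $Z_s$ has finitely many components and finite homotopy groups. Call it *faithful* if:

1. the components of $Z$ are nilpotent with finitely generated homotopy groups;
2. $\pi_0Z\to\lim\pi_0Z_s$ is injective;
3. $\pi_iZ\to\lim\pi_iZ_s$ is the profinite completion, for every basepoint and every $i\ge1$.

**4.2. Lemma.** *Retracts and pullbacks of faithful towers are faithful.*

*Proof.* The case of retracts is clear. Let $Z=Z'\times_{Z^\circ}Z''$. The limits of the four towers also form a pullback square. By finiteness, their homotopy groups and sets of components are the limits of those of the stages.

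Choose a basepoint in $Z$. The group $H=\pi_1Z'\times\pi_1Z''$ acts on $G=\pi_1Z^\circ$ as in Lemma 4.1. The orbits correspond to the components of $Z$ over the chosen components of $Z'$ and $Z''$. There is an exact sequence
$$\dots\to\pi_2Z\to\pi_2Z'\times\pi_2Z''\to\pi_2Z^\circ\to\pi_1Z\to\operatorname{Stab}_H(1)\to1.$$
The same holds for the limits of the towers.

Condition 2 now follows from Lemma 4.1(a). Components of a pullback of nilpotent spaces are nilpotent [MP, Ch. 4], and the sequence gives finite generation. Condition 3 follows from Lemma 4.1(b), exactness of completion, and the five lemma. ∎

**4.3.** *Assume* (∗). *Put $T=F^k\langle V\rangle$ and $T(p,s)=F^k_{p,s}\langle V\rangle$. Then:*

(a) *any two components of $T$ have distinct images in $\pi_0T(p,s)$ for some $p$ and $s$;*

(b) *each component $Y$ of $T$ has finitely generated homology groups, and each class in $H^q(Y;\mathbb Z/p^j)$ is induced from some $T(p,s)$.*

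*Proof.* For a presheaf $X$ on $\mathcal D_k$, consider the tower
$$\operatorname{Map}(X,F^k)\to\Bigl\{\prod_{p\le s}\operatorname{Map}(X,F^k_{p,s})\Bigr\}_s .$$
It is faithful for empty $X$. It is faithful for representable $X$ by 2.5 and 2.7(b). By Lemmas 4.2 and 2.4, it is faithful for $X=h_V^k$. This gives (a) and the first part of (b).

Let $Y(s)$ be the component of $T(p,s)$ that receives $Y$. By condition 3, $\lim\pi_iY(s)$ is the pro-$p$ completion of $\pi_iY$. Consider the towers under $Y$
$$\{Y_{p,s}\}\to\{Y(s)_{p,s}\}\leftarrow\{Y(s)\}.$$
By 2.7(b), applied to $Y$ and to each $Y(s)$, both maps induce isomorphisms on the limits of homotopy groups. Since the groups are finite, both are pro-isomorphisms. By 2.7(a) and (c),
$$\operatorname*{colim}_s H^q(Y(s);\mathbb Z/p^j)=H^q(Y;\mathbb Z/p^j).$$
Finally, a class on $Y(s)$ extends by zero to $T(p,s)$. ∎

## § 5. Cochains of a $p$-finite presheaf

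Let $G$ be a presheaf on $\mathcal D_k$ with $p$-finite values. Cochains have coefficients in $\mathbb Z/p^j$.

**5.1. Lemma.** *The map*
$$\operatorname*{colim}_{U\in\mathcal D_{/V}}C^*(G\langle U\rangle)\to C^*(G\langle V\rangle),$$
*with the colimit taken in chain complexes, is a quasi-isomorphism.*

*Proof.* By the exact sequences of coefficients, we may assume that $j=1$.

Extend the functor $U\mapsto C^*(G(U))$ on $\mathcal D_k$ to a colimit-preserving functor $\Phi$ from presheaves on $\mathcal D_k$ to $E_\infty$-algebras. There is a natural map
$$\Phi(X)\to C^*(\operatorname{Map}(X,G)).$$
Consider those $X$ for which this map is an equivalence and $\operatorname{Map}(X,G)$ is $p$-finite. They include the empty and the representable presheaves. They are closed under retracts and, by Theorem 2.6, under pushouts. By Lemma 2.4, they include $h_V^k$ and all $h_U^k$, $U\in\mathcal D$.

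A presheaf on $\mathcal D$ is the colimit of the representable presheaves over it. Restricting to $\mathcal D_k$, we get
$$h_V^k\simeq\operatorname*{colim}_{U\in\mathcal D_{/V}}h_U^k.$$
Applying $\Phi$ gives the assertion with the colimit taken in $E_\infty$-algebras. By Lemma 2.2 this colimit is sifted, so it is computed in chain complexes [L1, § 3.2.3]. ∎

**5.2.** *Let $F^k\to G$ be a map of presheaves. Then every class induced by the composition $E\to F^k\langle V\rangle\to G\langle V\rangle$ has finite degree.*

*Proof.* For $r\ge1$ and an open set $W\subseteq V$, consider the chain complex
$$\Psi_r(W)=\operatorname*{colim}_{U\in(\mathcal D_r)_{/W}}C^*(G\langle U\rangle).$$
It is the value at $h_W^r$ of a colimit-preserving functor of presheaves on $\mathcal D_r$. There are natural maps
$$\Psi_r(W)\to C^*(G\langle W\rangle)\to C^*(\operatorname{Emb}(W,N)).$$
By Lemma 5.1, $\operatorname{colim}_r\Psi_r(V)\simeq C^*(G\langle V\rangle)$. So the given class $c\in H^q(E)$ comes from $\Psi_r(V)$ for some $r$. We show that its degree is at most $r$.

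Let $A$ be an $r$-null $q$-cycle, and take $B$ and $\mathcal U$ from Lemma 3.2. The unions of at most $r$ members of $\mathcal U$, intersected with $V$, form an $r$-cover $(W_\alpha)$ of $V$. We have $B|_{W_\alpha}=0$ for all $\alpha$.

By Lemma 2.3, $\Psi_r(V)\simeq\operatorname{colim}_S\Psi_r(W_S)$. Hence $c$ comes from
$$\operatorname*{colim}_S C^*(\operatorname{Emb}(W_S,N)).$$
This colimit is the total Čech complex. Its map to $C^*(E)$ is zero on the summands with $|S|>1$. So $c$ is represented by a sum of cochains induced from the spaces $\operatorname{Emb}(W_\alpha,N)$. Each of them vanishes on $B$. Thus $c(A)=c(B)=0$. ∎

## § 6. Deducing Theorems 1.1 and 1.2 from claims 4.3 and 5.2

By 2.5 and 2.7(b), the presheaves $F^k_{p,s}$ have $p$-finite values. So, by claim 5.2, every class with coefficients in $\mathbb Z/p^j$ induced by a map $E\to T(p,s)$ of claim 4.3 has finite degree.

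***Proof of Theorem 1.1.*** Take $k=n+1$. By Theorem 2.1, $a$ and $b$ go to distinct components of $T$. By 4.3(a), they go to distinct components of some $T(p,s)$. Choose a function $\pi_0T(p,s)\to\mathbb Z/p$ that separates these components. It induces the required invariant. ∎

***Proof of Theorem 1.2.*** Take $k=n+q+1$. By Theorem 2.1, $E_0$ has the same homology and cohomology in dimension $q$ as the corresponding component of $T$. The first assertion follows from 4.3(b).

By the same claim, $H_q(E_0;\mathbb Z)$ is finitely generated. So a non-zero element of it is detected by some class in some $H^q(E_0;\mathbb Z/p^j)$. This class extends to one of degree at most $r$, for some $r$. The element therefore contains no $r$-null cycle. ∎

## § 7. Orbits of unipotent actions

Let $I=\{0,\dots,l\}$. Let $\Lambda_0\subseteq\Lambda_1\subseteq\dots$ be subspaces of the algebra $\mathbb Q^I$ with $1\in\Lambda_0$ and $\Lambda_d\Lambda_{d'}\subseteq\Lambda_{d+d'}$. A family $x=(x_i)_{i\in I}$ in a torsion-free abelian group $\Gamma$ has *weight at most $d$* if $(\varphi(x_i))_i\in\Lambda_d$ for every homomorphism $\varphi\colon\Gamma\to\mathbb Q$.

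The following lemma is akin to [P3, §§ 8, 9], where subgroups of free nilpotent groups are described by polynomial congruences.

**7.1. Lemma.** *Let a group $\mathcal G$ act linearly on $\Gamma$, preserving a filtration $\Gamma=\Gamma^0\supseteq\dots\supseteq\Gamma^s=0$. Suppose that the quotients $\Gamma^j/\Gamma^{j+1}$ are torsion-free with trivial action. Suppose that integers $c_1,\dots,c_l$ satisfy*
$$\lambda(0)=\sum_{i=1}^lc_i\lambda(i),\qquad\lambda\in\Lambda_{s^s}.$$
*If a family $x$ has weight at most 1 and $x_1,\dots,x_l$ lie in an orbit $\mathcal Ge$, then so does $x_0$.*

*Proof.* We move the $x_i$ within their orbits in $s$ steps. After $j$ steps, $x$ will have weight at most $s^j$, and $x_i\equiv e\pmod{\Gamma^j}$ will hold for all $i\in I$. This is true for $j=0$. For $j=s$ it gives $x_0=e$.

Suppose that $j<s$ steps have been made. Let $\mathcal G_j$ be the stabilizer of $e$ modulo $\Gamma^j$. The function
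$$\delta\colon\mathcal G_j\to\Gamma^j/\Gamma^{j+1},\qquad g\mapsto ge-e,$$
is a homomorphism. Let $y_i$ be the class of $x_i-e$ in $\Gamma^j/\Gamma^{j+1}$. For $i\ge1$, it lies in $\operatorname{im}\delta$. The family $y$ has weight at most $s^j$, so $y_0=\sum c_iy_i$. Hence $y_0\in\operatorname{im}\delta$ too.

The $y_i$ generate a free abelian group. Choose $g_1,\dots,g_t\in\mathcal G_j$ whose images form a basis of it, and write $y_i=\sum_\nu\eta_\nu(i)\,\delta(g_\nu)$. The integer-valued functions $\eta_\nu$ lie in $\Lambda_{s^j}$. Put
$$x'_i=g_1^{-\eta_1(i)}\cdots g_t^{-\eta_t(i)}x_i.$$
Then $x_i'\equiv e\pmod{\Gamma^{j+1}}$.

Expand each factor as $g^{-\eta}=\sum_u\binom{-\eta}{u}(g-1)^u$. A product of $s$ operators of the form $g-1$ is zero. So $x'$ has weight at most $(s-1)s^j+s^j=s^{j+1}$. ∎

## § 8. Deducing Theorem 1.3 from Lemma 7.1

Assume that $m\le n-3$ and that $N$ is simply connected. Put $k=n+1$.

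A contravariant functor from $\mathcal O_k$ to spaces is *good* if it takes isotopy equivalences to weak equivalences. For an open cover $\mathcal U$ of $M$, let $\mathcal P\subseteq\mathcal O_k$ consist of the sets each of whose components lies in a member of $\mathcal U$. The homotopy limit of a good functor does not change when the functor is restricted to $\mathcal P$ [W1, Theorem 3.9].

**8.1. Lemma.** *If a pointed good functor $H$ has $kn$-connected values, then its homotopy limit is connected.*

*Proof.* We use the description of the layers in [W1, §§ 8, 9]. The homotopy limit is the top of a finite tower with base $H(\varnothing)$. The $j$th layer, $1\le j\le k$, is a space of sections over the $jm$-dimensional unordered configuration manifold of $V$, trivial near the fat diagonal. The fibres are total homotopy fibres of $j$-cubes of values of $H$. They are $(kn-j)$-connected, and $kn-j\ge jm+2$. So each layer is connected. ∎

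For a reduced simplicial set $S$, let $GS$ be its Kan loop group, and let $\gamma_s$ denote the lower central series. By Curtis's theorem [C], there is an $s$, depending only on $n$, such that $\gamma_sGS$ is $kn$-connected for every simply connected $S$. Put
$$r=k\,s^s.$$

***Proof of Theorem 1.3.*** Let $\lfloor a_0\rfloor-\sum_{i=1}^lc_i\lfloor a_i\rfloor$ be $r$-null, with $a_1,\dots,a_l$ isotopic to each other. We show that $a_0$ is isotopic to $a_1$. By Lemma 3.2, we may assume that this chain vanishes on all unions of at most $r$ members of an open cover $\mathcal U$. Form $\mathcal P$ from this cover.

Call a function of $i\in I=\{0,\dots,l\}$ *local* if, for some $U\in\mathcal P$, it depends only on $a_i|_U$. Let $\Lambda_d\subseteq\mathbb Q^I$ be spanned by the products of at most $d$ local functions. Such a product depends only on the restriction of $a_i$ to a union of at most $kd$ members of $\mathcal U$. So the $c_i$ satisfy the hypothesis of Lemma 7.1.

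(1) *Local simplicial maps.* For $U\in\mathcal O_k$, let $F(U)$ be the singular complex of $\operatorname{Emb}(U,N)$. Let $S(U)\subseteq F(U)$ consist of the simplices with all vertices at $a_1|_U$. By Lemma 2.5, this is a simply connected reduced Kan complex, and the inclusion is a weak equivalence.

For $U\in\mathcal P$, let $X(U)$ be the nerve of $\{U'\in\mathcal P:U'\supseteq U\}$. The homotopy limit over $\mathcal P$ of a diagram of Kan complexes is the space of maps from $X$ to it. The diagram $X$ has one free $t$-cell for each chain $U_0\subsetneq\dots\subsetneq U_t$.

Each $a_i$ gives a map $X\to F$ that is constant on every $X(U)$. Deform it into $S$, cell by cell. On a given cell, make the same choice for all $i$ with the same restriction $a_i|_{U_t}$. This is possible by induction on $t$, since the choices on the faces then agree. We obtain maps $X\to S$ whose value on any fixed simplex is a local function of $i$.

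(2) *A nilpotent quotient.* Put $K=GS/\gamma_sGS$. The natural map $S\to\overline WK$ has homotopy fibre $\overline W\gamma_sGS$. All these functors are good, because a weak equivalence of free simplicial groups is a homotopy equivalence of simplicial groups. By Theorem 2.1 and Lemma 8.1, $a_i$ is isotopic to $a_1$ if and only if its map $X\to S\to\overline WK$ is null-homotopic.

This map corresponds to a natural twisting function [Ma, §§ 18, 21]
$$\tau_i\colon X(U)_t\to K(U)_{t-1},\qquad t\ge1.$$
The fibration $\operatorname{Map}(X,WK)\to\operatorname{Map}(X,\overline WK)$ has a contractible total space. So the map is null-homotopic if and only if it lifts to $WK$.

Let $\mathcal G$ be the set of natural families of functions $\theta\colon X(U)_t\to K(U)_t$ that commute with all degeneracies and all faces except $d_0$. It is a group under pointwise multiplication. A lift is the same as an element $\theta\in\mathcal G$ with
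$$\tau_i(x)=\theta(d_0x)\,(d_0\theta(x))^{-1}\quad\text{for all }x.$$

(3) *A linear action.* Put $\mathcal A=\mathbb Z[GS]/J^s$, where $J$ is the augmentation ideal. The groups $GS(U)_t$ are free. By the theorem of Magnus and Witt, $K$ embeds in the units of $\mathcal A$, and the quotients $J^j/J^{j+1}$ are free abelian. Put
$$\Gamma=\prod_{U\in\mathcal P,\ t\ge1,\ x\in X(U)_t}\mathcal A(U)_{t-1},$$
filtered by the powers of $J$. Let $\mathcal G$ act on $\Gamma$ by
$$(\theta\xi)(x)=\theta(d_0x)\,\xi(x)\,(d_0\theta(x))^{-1}.$$
This action is as required in Lemma 7.1. Let $e\in\Gamma$ have all coordinates equal to 1. By (2), $a_i$ is isotopic to $a_1$ if and only if $\tau_i\in\mathcal Ge$.

By (1), each coordinate $\tau_i(x)$ is a local function of $i$. The subgroup generated by the $\tau_i$ has finite rank, so it embeds in a finite subproduct of $\Gamma$. Hence the family $(\tau_i)$ has weight at most 1.

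We have $\tau_1,\dots,\tau_l\in\mathcal Ge$. By Lemma 7.1, $\tau_0\in\mathcal Ge$. ∎

## § 9. Embeddings with the same finite-degree invariants

***Proof of 1.5.*** Consider oriented links of $(n-2)$-spheres in $\mathbb R^n$. A *cord* is an arc that joins two components and is otherwise disjoint from the link. *Fusing* along it means joining these components by a thin tube, respecting orientations. Since $n\ge4$, homotopic cords give isotopic submanifolds. By van Kampen's theorem, fusing adds one relation to the link group: it equates the meridians at the two ends of the cord.

Map the free group $\Phi$ on $x,y$ onto $A_5$ by $x\mapsto(123)$, $y\mapsto(345)$. These two permutations are conjugate in $A_5$, every element of $A_5$ is a commutator, and $[\Phi,\Phi]$ maps onto $A_5$. So there are words $u,v\in[\Phi,\Phi]$ such that
$$y=[u,v]^{-1}x\,[u,v]\quad\text{in }A_5.$$

Take a trivial link with components $S_x,S_y,S_z$ and meridians $x,y,z$. Put
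$$w=[u(x,y),v(x,z)].$$
Choose disjoint cords: $\alpha$ from $S_x$ to $S_y$ reading the word $w$, and $\beta$ from $S_x$ to $S_z$ reading the empty word.

Fusing along both gives an unknotted sphere. Indeed, fusing along $\beta$ gives a trivial link in whose group $z=x$. Since $v(x,x)=1$, the cord $\alpha$ then reads the empty word. Parametrize a tubular neighbourhood of the resulting sphere by $S^{n-2}\times D^2$, so that its core is isotopic to the standard embedding.

Fusing along $\alpha$ alone gives a link with the group
$$G=\langle x,y,z\mid y=w^{-1}xw\rangle.$$
Let $Q\subseteq G$ be the normal closure of $x^{-1}y$. Then $u(x,y)\in Q$, so $w\in Q$, and $x^{-1}y=x^{-1}w^{-1}xw\in[G,Q]$. Thus $Q=[G,Q]$, and $w$ lies in every term of the lower central series of $G$.

Now reroute the middle of the tube around $\beta$, together with its parametrized neighbourhood. In dimension at least 4, framed arcs with fixed ends are classified up to isotopy by their homotopy classes in the frame bundle. So we get a function
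$$\kappa\colon G\times\pi_1SO(n)\to\pi_0\operatorname{Emb}(S^{n-2}\times D^2,\mathbb R^n).$$
Given $g_0,\dots,g_r$ in this group, choose disjoint detours representing them on $r+1$ successive pieces of the tube. They give an $(r+1)$-cube whose vertices lie in the classes $\kappa(g_0^{e_0}\cdots g_r^{e_r})$.

So, if $f$ has degree at most $r$, the linear extension of $f\circ\kappa$ vanishes on the $(r+1)$st power of the augmentation ideal. This power contains $w-1$. Hence $f(\kappa(w))=f(\kappa(1))$. In particular, this holds for finite-degree invariants of the restrictions to $S^{n-2}\times0$ and to $S^{n-2}\times S^1$.

The knot group of $\kappa(w)$ is $G$ with the added relation $z=w^{-1}xw$, that is, $z=y$. It maps onto $A_5$, whereas the knot group of $\kappa(1)$ is $\mathbb Z$. So the two spheres are not isotopic. Neither are the two hypersurfaces, whose unbounded complementary regions have these fundamental groups. ∎

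***Proof of 1.6.*** Fix a standard embedding of $S^3$ in a ball of $N$, and let $Y$ be its complement. Then $\pi=\pi_1Y$ is cyclic of order 6, with a generator $t$, and $\pi_2Y=\mathbb Z[\pi]$.

By general position and the 2-connectivity of $O(6)/O(3)$, embeddings $S^2\times D^1\to Y$ are classified up to isotopy by their homotopy classes. So we get a function $\kappa\colon\mathbb Z[\pi]\to\pi_0E$.

Take $y\in\mathbb Z[\pi]$ and $g_0,\dots,g_r\in\pi$. Choose disjoint discs in $S^2$, indexed by the subsets $S\subseteq\{0,\dots,r\}$. In each disc, choose $r+1$ disjoint concentric annuli around a central disc. For $e\in\{0,1\}^{r+1}$, define a map $S^2\to Y$ as follows.

- The outside of the discs represents $y$.
- The central disc indexed by $S$ represents $(-1)^{|S|}\in\mathbb Z[\pi]$.
- The $i$th annulus around it runs radially along $g_i$ if $i\in S$ and $e_i=1$.
- Everything else goes to the basepoint.

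This map represents $y+\prod_i(1-g_i^{e_i})$, and switching $e_i$ affects only the $i$th annuli. Put the sphere and all the alternative annuli in general position, and thicken them. This gives an $(r+1)$-cube. One of its vertices lies in the class $\kappa(y+\prod(1-g_i))$, and all the others lie in $\kappa(y)$.

So, if $f$ has degree at most $r$, then $f\circ\kappa$ is constant on the cosets of $J^{r+1}$, where $J$ is the augmentation ideal of $\mathbb Z[\pi]$.

Consider the non-zero element $x=(1-t^2)(1-t^3)$. Modulo $J^{r+1}$, it is killed both by a power of 3 and by a power of 2 (cf. [P1, Lemma 3.8]). Hence $x\in J^{r+1}$ for every $r$, and $f(\kappa(x))=f(\kappa(0))$ for every finite-degree invariant $f$.

Finally, $\kappa(x)\ne\kappa(0)$: the component $S^2\times D^1$ is null-homotopic in the complement of $S^3$ for $\kappa(0)$, but not for $\kappa(x)$. ∎

## References

[AF] D. Ayala, J. Francis, *Factorization homology of topological manifolds*, J. Topol. 8 (2015).

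[AFT] D. Ayala, J. Francis, H. L. Tanaka, *Factorization homology of stratified spaces*, Selecta Math. 23 (2017).

[BH] P. Boavida de Brito, G. Horel, *Galois symmetries of knot spaces*, Compos. Math. 157 (2021).

[BW] P. Boavida de Brito, M. Weiss, *Manifold calculus and homotopy sheaves*, Homology Homotopy Appl. 15 (2013).

[BK] A. K. Bousfield, D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.

[BCKS] R. Budney, J. Conant, R. Koytcheff, D. Sinha, *Embedding calculus knot invariants are of finite type*, Algebr. Geom. Topol. 17 (2017).

[C] E. B. Curtis, *Some relations between homotopy and homology*, Ann. of Math. 82 (1965).

[D] W. G. Dwyer, *Strong convergence of the Eilenberg–Moore spectral sequence*, Topology 13 (1974).

[GK] T. G. Goodwillie, J. R. Klein, *Multiple disjunction for spaces of smooth embeddings*, J. Topol. 8 (2015).

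[GW] T. G. Goodwillie, M. Weiss, *Embeddings from the point of view of immersion theory, II*, Geom. Topol. 3 (1999).

[Go] M. N. Goussarov, *Interdependent modifications of links and invariants of finite degree*, Topology 37 (1998).

[HS] K. Habiro, A. Shima, *Finite type invariants of ribbon 2-knots, II*, Topology Appl. 111 (2001).

[L1] J. Lurie, *Higher algebra*, 2017.

[L2] J. Lurie, *Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory*, 2011.

[Ma] J. P. May, *Simplicial objects in algebraic topology*, Van Nostrand, 1967.

[MP] J. P. May, K. Ponto, *More concise algebraic topology*, Univ. of Chicago Press, 2012.

[Me] F. Mezher, *Residual finiteness of some automorphism groups of high dimensional manifolds*, arXiv preprint, 2024.

[P1] S. S. Podkorytov, *On homotopy invariants of finite degree*, arXiv preprint, 2012.

[P2] S. S. Podkorytov, *Homotopy similarity of maps*, arXiv:2308.00859.

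[P3] S. S. Podkorytov, *Homotopy similarity of maps. Maps of the circle*, arXiv:2406.02526.

[Va] V. A. Vassiliev, *Cohomology of knot spaces*, Adv. Soviet Math. 1, Amer. Math. Soc., 1990.

[Vo] I. Volić, *Finite type knot invariants and the calculus of functors*, Compos. Math. 142 (2006).

[W1] M. Weiss, *Embeddings from the point of view of immersion theory, I*, Geom. Topol. 3 (1999).

[W2] M. Weiss, *Homology of spaces of smooth embeddings*, Q. J. Math. 55 (2004).
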